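# A Non-Unitarity Gap for Logarithmic Vertex Operator Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a strongly finite vertex operator algebra whose modules form the category of Yetter–Drinfeld modules of a Nichols algebra in a pseudo-unitary modular fusion category. This covers the modular small quantum groups at all roots of unity and the Drinfeld doubles of bosonised Nichols algebras. We prove that $V$ is a kernel of screening operators in a rational theory with background charge.

We deduce that $V$ cannot be close to unitary: $c_{\rm eff}-c\ge 6(\sqrt5-2)$. For small quantum groups we obtain the optimal bound $c_{\rm eff}-c\ge3$, so that some module has conformal weight at most $-\frac18$. If the background charge current preserves $V$, then the category determines $c_{\rm eff}-c$. This number is then at least three times the number of screening operators, and only symplectic fermions attain the bound.

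## 1 Introduction and summary

The even part $\mathbb V(2r)_{\rm ev}$ of $r$ pairs of symplectic fermions is the basic example of a logarithmic vertex operator algebra (VOA). Davydov and Runkel [DR] construct its holomorphic extensions by embedding it into a lattice VOA with the shifted stress tensor $\frac12\sum_i(H^i_{-1}H^i_{-1}-H^i_{-2})\mathbf 1$. The shift produces a module of conformal weight $-\frac r8$. The triplet and Feigin–Tipunin algebras [FT] are also cut out of shifted lattice VOAs by screening operators, and they too have modules of negative weight.

A VOA is *strongly finite* if it is simple, self-contragredient, $C_2$-cofinite and of CFT type. It is *strongly rational* if it is also rational. The grading-restricted generalised modules of a strongly finite VOA $V$ form a braided monoidal category $\operatorname{Rep}(V)$ [Hu2]. Let $h_{\min}$ be the smallest conformal weight in a simple module. The number
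$$c_{\rm eff}-c=-24\,h_{\min}$$
is non-negative and vanishes for unitary theories. The examples suggest two questions.

- **Q1)** Does the category $\operatorname{Rep}(V)$ force $V$ to be a kernel of screening operators in a rational theory with shifted stress tensor?
- **Q2)** How small can $c_{\rm eff}-c$ be in a logarithmic theory?

For non-unitary rational theories there is no positive lower bound: the Virasoro minimal model $(p,p+2)$ has $c_{\rm eff}-c=18/(p(p+2))$.

We treat both questions for the categories which appear in the logarithmic Kazhdan–Lusztig correspondence. Let $\mathcal D$ be a non-degenerate braided fusion category which is *pseudo-unitary*, meaning that its global and Frobenius–Perron dimensions agree. It has a unique ribbon structure with positive dimensions [ENO], whose twist we call $\theta$. Let $X=X_1\oplus\dots\oplus X_r$, $r\ge1$, be a sum of simple objects with twists $\theta_i$. Suppose that its Nichols algebra $B$ has finite length. We say that a strongly finite VOA $V$ is *of Nichols type* if there is a braided equivalence
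$$\operatorname{Rep}(V)\simeq{}^B_B\mathcal{YD}(\mathcal D).\tag{1.1}$$

For pointed $\mathcal D$, the right hand side of (1.1) gives the modular small quantum groups and supergroups at arbitrary roots of unity [CLR]. For $\mathcal D$ the centre of $\operatorname{Rep}(K)$, with $K$ a semisimple Hopf algebra, it gives the Drinfeld doubles of the bosonisations $B\#K$. Condition (1.1) refers only to the category. Nothing is assumed about the central charge or the generators of $V$.

Our first result answers Q1 (Theorem 3.2 and Proposition 4.1).

**Theorem 1.1.** *A VOA $V$ of Nichols type has a rational conformal extension $W$ with $\operatorname{Rep}(W)\simeq\mathcal D$. There are vectors $\psi^i\in X_i$ of conformal weight one such that*
$$V=\bigcap_{i=1}^r\ker\Big(\oint\psi^i:W\to X_i\Big).$$
*Moreover $L_0=L_0^\circ+\rho_0$, where $\rho\in W$ is a Heisenberg current and $L^\circ_0$ belongs to a stress tensor for which $W$ has non-negative weights and a one-dimensional weight zero space.*

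The main result concerns Q2 (Theorem 6.2).

**Theorem 1.2.** *Let $V$ be of Nichols type.*

1. *We have $c_{\rm eff}-c\ge6(\sqrt5-2)$.*
2. *If every $X_i$ is invertible or has $\operatorname{Im}\theta_i\ge0$, then $c_{\rm eff}-c\ge3$. Equivalently, $h_{\min}\le-\frac18$.*

Part 2 applies to all small quantum groups and supergroups. It also applies to the Fomin–Kirillov Nichols algebras, for which $\theta_i=-1$. One pair of symplectic fermions shows that it is optimal.

Call $V$ *homogeneous* if $\rho_0V\subset V$. This holds whenever the $\psi^i$ are eigenvectors of $\rho_0$, as they are for the usual exponential screening fields. In this case we can compute $c_{\rm eff}-c$ (Theorems 5.2 and 5.3).

**Theorem 1.3.** *Let $V$ be homogeneous of Nichols type. Let $(M_1,\dots,M_r)$ be the top multi-degree of $B$, and write $\theta_i=e^{-2\pi is_i}$ with $0<s_i<1$. Then*
$$c_{\rm eff}-c=6\sum_{i=1}^rM_is_i\ \ge\ 3r .$$
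*If equality holds, then $V\cong(\mathbb V(2r)\otimes U)^G$ as graded vertex algebras, for a vertex operator superalgebra $U$ and a finite abelian group $G$.*

The ribbon twist alone determines $c_{\rm eff}-c$ only modulo $24$. Theorem 1.3 determines it as a real number.

Earlier work on (1.1) goes in the opposite direction. It starts from a kernel of screening operators and determines the module category. This was done for the triplet algebras in [GN, CLR], and conditionally in higher rank in [Le]. Our proof of Theorem 1.1 inverts the construction of logarithmic modules from screening fields in [FFHST], which is proposed in [Le] as a source of non-local modules. Shifted stress tensors are studied in [DM]. For rational $C_2$-cofinite VOAs of CFT type, the current $\rho$ is constructed in [SY], building on [WY]. Our $W$ can have negative weights, and Appendix A treats this case.

We conjecture that $c_{\rm eff}-c\ge3$ holds for every strongly finite VOA which is not rational. We do not prove this. Even within Nichols type, the cases not covered by part 2 of Theorem 1.2 are obtained only with the smaller constant of part 1.

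## 2 Nichols algebras and Yetter–Drinfeld modules

This section does not involve VOAs. Write $\mathcal C={}^B_B\mathcal{YD}(\mathcal D)$. We use Sweedler notation and suppress the braidings of $\mathcal D$. For Nichols algebras we refer to [HS].

### 2.1 A commutative algebra

We recall the following standard facts (see [LW, CLR]). The forgetful functor $\mathcal C\to B\text{-mod}$ has a right adjoint $R$. Here $R(N)=B\otimes N$, with coaction $\Delta\otimes\mathrm{id}$ and action
$$b\cdot(a\otimes n)=b_{(1)}\,a\,S(b_{(3)})\otimes b_{(2)}n .$$
The object $A=R(\mathbf 1)$ is a commutative algebra in $\mathcal C$, with underlying algebra $B$. It acts on $R(N)$ by left multiplication $\mu$. By the fundamental theorem of Hopf modules, $R$ is a monoidal equivalence from $B$-mod to the category $\mathcal C_A$ of $A$-modules. Under this equivalence, induction $A\otimes-$ becomes the forgetful functor.

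**Lemma 2.1.**

1. *Every non-zero subobject of $A$ contains $\mathbf 1$.*
2. *The algebra $A$ has no non-trivial automorphisms.*
3. *On $A\otimes N\subset A\otimes R(N)$, the double braiding $c^2$ of $\mathcal C$ satisfies*
$$\mu\circ c^2\,(a\otimes n)=a_{(1)}\otimes a_{(2)}n.\tag{2.1}$$

*Proof.* 1. Let $k$ be the highest degree occurring in a subobject $Z\neq0$. Then $(\mathrm{pr}_k\otimes\mathrm{id})\Delta(Z)$ is non-zero and lies in both $B_k\otimes Z$ and $B_k\otimes\mathbf 1$.

2. By adjunction, algebra maps $A\to R(\mathbf 1)$ correspond to $B$-linear algebra maps $B\to\mathbf 1$. The augmentation ideal is nilpotent, so the counit is the only one.

3. The first braiding lets $a_{(1)}$ act on $1\otimes n$. By commutativity of $A$, the second braiding followed by $\mu$ multiplies the $B$-factor on the right by $a_{(2)}$. The result is $a_{(1)}S(a_{(3)})a_{(4)}\otimes a_{(2)}n$. ∎

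By (2.1), $R(N)$ is local exactly when $B$ acts trivially on $N$. The local $A$-modules therefore form the braided category $\mathcal D$. We will use the morphism
$$Q=(\mathrm{id}\otimes\mathrm{pr}_1)\circ\Delta\ :\ A\to R(X),\tag{2.2}$$
which is adjoint to $\mathrm{pr}_1:B\to X$. Its kernel is $\mathbf 1$ because $B$ is a Nichols algebra.

### 2.2 The top component

Let $X'$ be the sum of some of the $X_i$, and let $B'$ be its Nichols algebra. It is graded by multi-degrees, and it is both a Hopf subalgebra and a quotient of $B$.

**Lemma 2.2.** *There is a multi-degree of $B'$ which dominates all the others. Its component $D'$ is invertible. The projection*
$$R(D'^*)=B\otimes D'^*\longrightarrow D'\otimes D'^*\longrightarrow\mathbf 1$$
*is $B$-linear, and hence defines a non-zero morphism $R(D'^*)\to A$.*

*Proof.* Since $B\to B'$ is a map of Hopf algebras, we may assume $B'=B$. We work with $\mathbb Z^r$-graded objects. The dual $A^*$ is an $A$-module, so $A^*\cong R(N)$ for a graded $B$-module $N$. Comparing Frobenius–Perron dimensions shows that $N$ is invertible. It thus lies in a single degree $-M$ and carries the trivial action.

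It follows that $B_\nu^*\cong B_{M-\nu}\otimes N$. Hence $M$ dominates all degrees and $B_M\cong N^*$. The dual of the unit is a non-zero graded morphism $R(N)\to\mathbf 1$, so it is a multiple of the projection. ∎

### 2.3 A zero of the Hilbert series

The next lemma combines positivity of dimensions with a braided form of the vanishing of $\operatorname{tr}S^2$ for non-semisimple Hopf algebras. For zeros of graded traces on Nichols algebras see also [LL].

**Lemma 2.3.** *Let $m_i$ be the top degree of the Nichols algebra $B'$ of $X_i$. If $\theta_i=e^{-2\pi is}$ with $s\ge0$, then $m_is\ge\frac12$. Equality requires $m_i=1$.*

*Proof.* Let $N$ be a graded $B'$-module. Passing to $N^{**}$ rotates the action $X_i\otimes N\to N$ through a full turn, which puts one curl on the $X_i$-strand. The pivotal isomorphism $N\to N^{**}$ of $\mathcal D$ therefore intertwines the actions of $X_i$ up to a factor $\theta_i^{\mp1}$. After multiplication by $\theta_i^{\pm j}$ in degree $j$ it becomes $B'$-linear.

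For $N=B'$, the trace of this map is an endomorphism of $\mathbf 1$ which factors through the projective module $B'\otimes B'^*$. It vanishes because $\mathbf 1$ is not projective. The dimensions are real, so for either sign we get
$$\sum_{j=0}^{m_i}\dim(B'_j)\,e^{2\pi ijs}=0 .$$
All coefficients are positive. If $m_is<\frac12$, the terms lie in an open half plane. If $m_is=\frac12$ and $m_i>1$, the sum has positive imaginary part. Both are impossible. ∎

In particular $\theta_i\ne1$ and $X_i\not\cong\mathbf 1$.

## 3 Screening operators

From now on $V$ is of Nichols type, and we identify $\operatorname{Rep}(V)$ with $\mathcal C$. Commutative algebras in $\mathcal C$ on which $e^{2\pi iL_0}$ is trivial are conformal extensions of $V$ [HKL]. Their local modules are the modules of the extension, compatibly with tensor products and braiding [CKM].

**Proposition 3.1.** *The algebra $A$ is a simple $C_2$-cofinite VOA $W\supset V$. Every weak $W$-module is completely reducible, and $\operatorname{Rep}(W)\simeq\mathcal D$.*

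*Proof.* The twist of a commutative algebra is an algebra automorphism, so it is trivial by Lemma 2.1. The extension $W$ is simple because the unit of $B$-mod is simple. It is $C_2$-cofinite because it has finite length over $V$ [Bu].

A vector in a weak $W$-module generates a $V$-module $Z\in\operatorname{Rep}(V)$. The $W$-module it generates is the image of an intertwining operator defined on $W\times Z$, so it also lies in $\operatorname{Rep}(V)$ [Mi1]. It is a local $A$-module, and hence an object of $\mathcal D$. ∎

We write $Y$ also for the $W$-module $R(Y)$. Then (2.2) is a $V$-linear map $Q=(Q_1,\dots,Q_r):W\to X$ with kernel $V$. The screening operator of a vector $\psi\in X$ is
$$\Big(\oint\psi\Big)a=\operatorname{Res}_z\,e^{zL_{-1}}Y_X(a,-z)\psi,\qquad a\in W.$$

**Theorem 3.2.** *There is a vector $\psi=(\psi^1,\dots,\psi^r)\in X$ of weight one with $Q=2\pi i\oint\psi$. In particular $V=\bigcap_i\ker\oint\psi^i$.*

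*Proof.* The $A$-module $E=R(B/B_{\ge2})$ is an extension
$$0\to X\to E\to W\to0 .$$
Let $E'\subset E$ be the preimage of $V$. Choose a lift $\xi\in E'$ of the vacuum of generalised weight zero, and set $\psi=L_{-1}\xi$. Then $\psi$ lies in $X$ and has weight one.

The morphism $\mu\circ(c^2-\mathrm{id}):A\otimes E'\to E$ vanishes on $A\otimes X$, since $X$ is local. It thus factors through $A\otimes\mathbf 1=A$. By (2.1), the resulting map is $Q$.

The action $\mu$ corresponds to a logarithmic intertwining operator $Y_E(a,z)$ of $V$-modules, which restricts to $Y_X(a,z)$ on $X$. The double braiding is its monodromy. The previous paragraph therefore says that
$$Y_E(a,e^{2\pi i}z)\xi-Y_E(a,z)\xi=e^{zL_{-1}}Q(a).$$
So $f(z)=e^{-zL_{-1}}Y_E(a,z)\xi$ changes by $Q(a)$ when $z$ encircles the origin. On the other hand, the $L_{-1}$-derivative property gives
$$f'(z)=-e^{-zL_{-1}}Y_X(a,z)\psi .$$
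This is a Laurent series with residue $(\oint\psi)a$. ∎

## 4 The background charge

### 4.1 Undoing the shift

The proof of the following proposition is given in Appendix A.

**Proposition 4.1.** *There are a vector $\rho\in W_1$, a number $\kappa$ and a conformal vector $\omega^\circ$ of $W$ with these properties.*

1. *The operator $\rho_0$ is diagonalisable, and $\rho_k\rho=\kappa\,\delta_{k,1}\mathbf 1$ for $k\ge0$.*
2. *The vector $\bar\omega=\omega^\circ-L_{-1}\rho$ is the component of $\omega$ in $\ker\rho_0$. On every module, $L^\circ_{-1}=L_{-1}$ and $L_0=L_0^\circ+\rho_0$.*
3. *The eigenvalues of $L_0^\circ$ on $W$ lie in $\{0,1,\frac32,2,\dots\}$ and have finite multiplicity. Its kernel is $\mathbb C\mathbf 1$, and $L_1^\circ$ annihilates its eigenspace for the eigenvalue $1$.*

We call the eigenvalues of $L_0$, $L_0^\circ$ and $\rho_0$ the *weight* $n$, the *unshifted weight* $w$ and the *charge* $q=n-w$. Changing the conformal vector changes neither the modules nor the intertwining operators, so it does not affect the braided category $\mathcal D$.

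For $t\in\mathbb Q$, spectral flow along $t\rho$ is an equivalence from $W$-modules to modules twisted by $e^{2\pi it\rho_0}$ [Li2]. It changes the gradings by
$$w\mapsto w+tq+\tfrac12t^2\kappa,\qquad n\mapsto n+tq+(\tfrac12t^2+t)\kappa.\tag{4.1}$$
Write $\sigma=e^{2\pi i\rho_0}$. This is an automorphism of $W$ of order at most two.

### 4.2 Positivity

The first half of the next proof follows the discussion of minimal weights in [Ga].

**Lemma 4.2.** *Let $U$ be strongly rational with $\operatorname{Rep}(U)$ pseudo-unitary. Then all $U$-modules have non-negative weights, and the twist $e^{2\pi iL_0}$ gives positive dimensions.*

*Proof.* By [Hu1], the characters $\chi_Y$ transform with the $S$-matrix of the modular category $\operatorname{Rep}(U)$. There is a unique simple module $T$ with $S_{YT}=\operatorname{FPdim}(Y)S_{UT}$ for all $Y$, and it is self-dual. Orthogonality of the columns of $S$ gives
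$$\sum_Y\operatorname{FPdim}(Y)\,\chi_Y(\tau)=S_{UT}^{-1}\,\chi_T(-1/\tau).$$
Characters are positive on the imaginary axis. Every $\chi_Z(-1/\tau)$ is therefore bounded there by a multiple of $\chi_T(-1/\tau)$. Hence $T$ has the smallest conformal weight, say $-k\le0$.

The numbers $S_{UT}^{-2}$ and $S_{UU}^{-2}$ are the Frobenius–Perron and global dimensions of the category. They agree, so $\dim T=\pm1$. By pseudo-unitarity $T$ is invertible, with $T\boxtimes T\cong U$.

Choose lowest weight vectors $u,u'\in T$ with non-zero pairing. For homogeneous $x\in T'$ consider
$$F=\langle x,u(z_1)u'(z_2)u(z_3)\mathbf 1\rangle .$$
Since $U$ is of CFT type, $F=P\prod_{a<b}(z_a-z_b)^{2k}$ for a polynomial $P$, which is homogeneous of degree $\operatorname{wt}x-3k$. The limit $z_1\to z_2$ shows that $F\ne0$ for some $x$ of weight $-k$. Thus $k=0$.

Now let $\operatorname{wt}x=1$, so that $F=c_1z_1+c_2z_2+c_3z_3$. Two of the fields at the same point multiply to a constant. This gives $c_a+c_b=0$ for all $a\ne b$, and so $F=0$. Setting $z_1=z_2$ yields $\langle x,L_{-1}u\rangle=0$. Hence $L_{-1}u=0$, and $T\cong U$ by [Li1]. Both claims follow. ∎

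Put $\delta=2\kappa$.

**Proposition 4.3.** *Suppose that $W$ is of CFT type or that $V$ is homogeneous. Then $\omega=\omega^\circ-L_{-1}\rho$, the VOA $(W,\omega^\circ)$ is strongly rational, and $e^{2\pi iL_0^\circ}=\theta$. In every $W$-module,*
$$w\ge0\qquad\text{and}\qquad(n-w)^2\le\delta\,w.\tag{4.2}$$
*Finally, $V$ has $c_{\rm eff}-c=6\delta$.*

*Proof.* By skew-symmetry, $\rho_0\omega=L_{-1}^2x$ for some $x\in W_0$. If $W$ is of CFT type, then $x\in\mathbb C\mathbf 1$. If $V$ is homogeneous, then $L_{-1}^2Qx=0$. The operator $L_{-1}$ is injective on $X$ because no $X_i$ is isomorphic to $W$. So $x\in V_0=\mathbb C\mathbf 1$ again. In both cases $\rho_0\omega=0$.

Cyclic orbifolds of simple $C_2$-cofinite VOAs of CFT type are $C_2$-cofinite [Mi2]. In the first case we apply this to $W$. In the second case we apply it to $V$, and note that $W^\sigma$ has finite length over $V^\sigma$. Either way $W^\sigma$ is $C_2$-cofinite. By Proposition 4.1, $(W^\sigma,\omega^\circ)$ is strongly finite.

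Every $W^\sigma$-module is a summand of its induction to $W$, and this induction is a sum of untwisted and $\sigma$-twisted modules [Mc]. These are completely reducible by Proposition 3.1 and spectral flow. So $W^\sigma$ is strongly rational. Its module category is pseudo-unitary, since an orbifold by a group of order $m$ multiplies both dimensions by $m^2$.

If $\sigma\ne1$, its $(-1)$-eigenspace is an invertible $W^\sigma$-module with self-braiding $1$ and twist $-1$. It then has dimension $-1$, which contradicts Lemma 4.2. Hence $\sigma=1$, and Lemma 4.2 gives $e^{2\pi iL_0^\circ}=\theta$.

For $t\in\mathbb Q$, the fixed points of $e^{2\pi it\rho_0}$ form a strongly rational VOA [CM], again with pseudo-unitary module category. Lemma 4.2 and (4.1) give $w+tq+\frac12t^2\kappa\ge0$ for all rational $t$. This implies (4.2).

It follows that $n\ge w-\sqrt{\delta w}\ge-\delta/4$. The flow of the vacuum with $t=-1$ attains this value, and it lies in an untwisted module because $\sigma=1$. Every simple $V$-module $Z$ embeds into $A\otimes Z$, which has a filtration by local modules. Thus $h_{\min}=-\delta/4$. ∎

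## 5 The homogeneous case

In this section $V$ is homogeneous.

### 5.1 Computing $c_{\rm eff}-c$

For a $W$-module $Y$, put $K(Y)=W\boxtimes_VY$. Under $\mathcal C_A\simeq B\text{-mod}$, the algebra $K(W)$ is $B$ and its module $K(Y)$ is $B\otimes Y$. The kernel $I$ of the multiplication $K(W)\to W$ is the augmentation ideal. The filtration $K_k(Y)=I^kK(Y)$ therefore has the local subquotients $B_k\boxtimes_WY$.

The operator $\rho_0$ generates a $\mathbb C^\times$-action on $V$ which fixes $\omega$. Its action on the two factors of $K(Y)$ induces a diagonalisable operator $d$ preserving the filtration. Each subquotient also carries its own zero mode $\rho_0$.

The difference $\rho_0-d$ commutes with the action of $W$. It vanishes on $K_0/K_1=Y$, and it is a derivation for the products between the subquotients. Choose the summands $X_i$ of $I/I^2=X$ so that $\rho_0-d$ acts on $X_i$ by a scalar $s_i$. Since $B$ is generated by $X$, it then acts on $B_\nu\boxtimes_WY$ by $\nu\cdot s=\sum_i\nu_is_i$.

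Say that a $V$-linear map $F:Y\to Y'$ between $W$-modules has *degree* $u$ if $[\rho_0,F]=uF$. Every such map is a finite sum of homogeneous ones. By adjunction, $F$ corresponds to a $W$-linear map $f:K(Y)\to Y'$.

**Lemma 5.1.** *Suppose that $f$ vanishes on $K_{k+1}(Y)$ and is non-zero on the summand $B_\nu\boxtimes_WY$ of $K_k/K_{k+1}$. Then $F$ has a non-zero component of degree $\nu\cdot s$. Every degree of a non-zero homogeneous map is of this form, for a multi-degree $\nu$ of $B$.*

*Proof.* The filtration is stable under $d$. So all components of $f$ vanish on $K_{k+1}(Y)$, and one of them is non-zero on $B_\nu\boxtimes_WY$. A component $f_u$ of degree $u$ satisfies
$$uf_u=\rho_0f_u-f_ud=f_u(\rho_0-d)$$
on $K_k/K_{k+1}$. This gives $u=\nu\cdot s$. For the last claim, take $k$ maximal with $f|_{K_k}\neq0$. ∎

**Theorem 5.2.** *We have $\theta_i=e^{-2\pi is_i}$ with $0<s_i<1$, and $\delta=\sum_iM_is_i\ge r/2$.*

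*Proof.* By Lemma 5.1, $Q_i$ has a non-zero component of degree $s_i$. So $\psi^i$ has a non-zero component of charge $s_i$, whose unshifted weight is $1-s_i$. Proposition 4.3 gives $\theta_i=e^{-2\pi is_i}$ and $s_i\le1$.

Let $X'$ and $D'$ be as in Lemma 2.2, and let $M'$ be the multi-degree of $D'$. By Lemmas 2.2 and 5.1 there is a non-zero $V$-linear map $D'^*\to W$ of degree $M'\cdot s$. Its image contains the vacuum by Lemma 2.1. A homogeneous preimage has $n=0$ and $w=M'\cdot s$, so (4.2) gives
$$0\le M'\cdot s\le\delta.\tag{5.1}$$

Taking $X'=X_i$ shows $s_i\ge0$. Since $\theta_i\ne1$, we get $0<s_i<1$. Taking $X'=X$ and using Lemma 2.3 gives
$$\delta\ge\sum_iM_is_i\ge\sum_im_is_i\ge\frac r2.\tag{5.2}$$

For the reverse of the first inequality, consider $W'\to V'\cong V\subset W$. Choose $\varphi\in W'$ with $\varphi(\mathbf 1)=1$ which vanishes on all vectors of non-zero weight or non-zero charge. It is sent to a non-zero multiple of the vacuum. Since $L_1\rho=2\kappa\mathbf 1$, the formula for the contragredient action shows that $\varphi$ has charge $-\delta$. So the map has a non-zero component of degree $\delta$. Lemma 5.1 gives $\delta=\nu\cdot s\le M\cdot s$. ∎

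For the triplet algebra $W(p)$ we have $M=p-1$ and $s=1-1/p$, which recovers $h_{\min}=-(p-1)^2/4p$. The Fomin–Kirillov algebras for $S_3$, $S_4$ and $S_5$ have $s=\frac12$ and top degrees $4$, $12$ and $40$. Any homogeneous VOA realising their doubles must have $c_{\rm eff}-c=12$, $36$ and $120$, respectively.

### 5.2 The case of equality

**Theorem 5.3.** *If $\delta=r/2$, then $V\cong(\mathbb V(2r)\otimes U)^G$ as in Theorem 1.3.*

*Proof.* Equality in (5.2) and Lemma 2.3 force $M_i=m_i=1$ and $s_i=\frac12$. By Lemma 2.2 each $X_i$ is invertible, and its self-braiding is $\theta_i=-1$.

For $i\ne j$, the Nichols algebra of $X_i\oplus X_j$ has top multi-degree $(1,1)$, with invertible top component. So $\mathrm{id}+c$ is not injective on $(X_i\otimes X_j)\oplus(X_j\otimes X_i)$. This means that $X_i$ and $X_j$ have trivial double braiding.

The invertible modules generated by the $X_i$ therefore add up to a vertex operator superalgebra $\widehat W$ for $\omega^\circ$ [CKL]. We have $W=\widehat W^G$, where $G$ is the character group of this group of modules.

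The unshifted weight zero space of $\widehat W$ is $\mathbb C\mathbf 1$. Indeed, it generates a commutative differential algebra. A non-zero $G$-eigenvector $y$ of unshifted weight zero is invertible in this algebra, because it pairs non-trivially with a vector in the dual module. Some power of $y$ is a non-zero scalar, so $L_{-1}y=0$ and $y\in\mathbb C\mathbf 1$.

By the proof of Lemma 5.1, each $Q_i$ has pure degree $\frac12$: a component of any other degree would vanish on $I$ and give a $W$-linear map $W\to X_i$. We may thus replace $\psi^i$ by its component with $w=q=\frac12$. These vectors are linearly independent, since the $Q_i$ are. Choose dual vectors $\bar\psi^i\in X_i^*$ with $w=\frac12$ and $q=-\frac12$.

The $\psi^i$ and $\bar\psi^i$ are free fermions. They generate the lattice superalgebra $\mathbb V_{\mathbb Z^r}$, which splits off as a tensor factor [GS]:
$$\widehat W=\mathbb V_{\mathbb Z^r}\otimes U .$$
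The joint kernel of the $\oint\psi^i$ on $\mathbb V_{\mathbb Z^r}$ is $\mathbb V(2r)$, embedded as in [DR]. Hence $V=(\mathbb V(2r)\otimes U)^G$.

It remains to compare the gradings. We have $\rho=\frac12\sum_iH^i+\rho'$ with $\rho'\in U^G$. Since $\kappa=r/4$, the current $\rho'$ has norm zero. Its charges are rational, so the proof of (4.2) applies to $\rho'$ and shows that they vanish. ∎

## 6 The gap

We now drop the assumption that $V$ is homogeneous. The idea is that a small background charge leaves room for only one charge among the weight one vectors of each $X_i$.

**Lemma 6.1.** *If $h_{\min}>-\frac18$, then $W$ is of CFT type.*

*Proof.* The weights of $W$ are integers greater than $-\frac18$, so they are non-negative.

The VOA $(W,\bar\omega)$ is $C_2$-cofinite, rational and $\sigma$-rational. By [DLM], the character of a simple $\sigma$-twisted module at $-1/\tau$ is a linear combination of $\sigma$-traces on untwisted modules at $\tau$. On the imaginary axis these traces are bounded by multiples of the untwisted characters. Letting $\tau\to0$ shows that all weights in $\sigma$-twisted modules are at least $h_{\min}$.

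Apply (4.1) with $t=-1$ to the vacuum. This gives $-\kappa/2>-\frac18$, so $\kappa<\frac14$. If $W_0\ne\mathbb C\mathbf 1$, then $W$ contains a vector with $n=0$ and $w\ge1$. Its flow with $t=1$ has weight $-w+\frac32\kappa<-\frac58$, which is a contradiction. ∎

**Theorem 6.2.** *Suppose that $V$ is of Nichols type and $c_{\rm eff}-c<3$. Then $c_{\rm eff}-c\ge6(\sqrt5-2)$, and some $X_i$ is non-invertible with $\operatorname{Im}\theta_i<0$.*

*Proof.* By Lemma 6.1 we can apply Proposition 4.3, and $\delta<\frac12$. By Theorem 5.2, $V$ is not homogeneous. So some $\psi^i$ has two non-zero components of different charge.

Both components have $n=1$. By (4.2), their unshifted weights lie in
$$\{\,w\mid(w-1)^2\le\delta w\,\}.$$
This is an interval of length $\sqrt{\delta^2+4\delta}$ contained in $(\frac12,2)$. The two unshifted weights differ by an integer because $X_i$ is simple. They are therefore $\Delta$ and $\Delta+1$, with $\frac12<\Delta<1$.

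It follows that $\delta^2+4\delta\ge1$, that is, $\delta\ge\sqrt5-2$. It also follows that $\theta_i=e^{2\pi i\Delta}$ has negative imaginary part.

Suppose that $X_i$ is invertible, and let $N$ be the order of $\theta_i$. The top component of its Nichols algebra is $D'=X_i^{\otimes(N-1)}$, with twist $\theta_i^{(N-1)^2}=\theta_i$. By Lemmas 2.1 and 2.2, the vacuum lies in the image of a $V$-linear map $D'^*\to W$. So $D'^*$ contains an eigenvector of $\rho_0$ with $n=0$. Its unshifted weight lies in $\Delta+\mathbb Z$, and by (4.2) it also lies in $[0,\delta]$. This is impossible, since $\delta<\frac12<\Delta<1$. ∎

This proves Theorem 1.2.

## Appendix A: Proof of Proposition 4.1

We proceed in three steps. The last one adapts the two-point function argument of [WY, SY]. The second replaces their use of modular invariance by a three-point function.

*Step 1: A vacuum functional.* The commutative graded algebra $W/C_2(W)$ is finite-dimensional. It is non-zero because the weights of $W$ are bounded below [Li3]. Let $\chi$ be one of its characters. Elements of non-zero weight are nilpotent, so $\chi$ is supported in weight zero and is a vector in $W'$.

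Derivations of a finite-dimensional commutative algebra over $\mathbb C$ preserve its maximal ideals. Hence $\chi\circ D=0$ for every derivation $D$ of $W$, in particular for $D=a_0$. For $a,b$ of weights $p,p'$ we obtain
$$\chi(Y(a,z)b)=\langle a,b\rangle\,z^{-p-p'}=\chi(a)\chi(b)+O(z^{-2}),\tag{A.1}$$
where $\langle a,b\rangle=\chi(a_{p+p'-1}b)$. The vectors $a$ with $\langle a,-\rangle=0$ form an ideal which does not contain $\mathbf 1$. This ideal is zero.

*Step 2: A current $h\in W_1$ with $\chi\circ(L_1-2h_1)=0$.* The simple module $W'$ has a dual $Z$ in $\mathcal D$. So there is a non-zero intertwining operator $\mathcal Y:Z\times W'\to W$.

The vectors $v\in W'$ with $\chi(\mathcal Y(y,z)v)=0$ for all $y$ form a proper submodule, which must be zero. We can therefore choose $y\in Z$ of minimal weight $k$ such that
$$\chi(\mathcal Y(y,z)\chi)=z^{-k}.$$
Let $2h\,z^{1-k}$ be the weight one component of $\mathcal Y(y,z)\chi$.

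For $x\in W_1$, consider $F(u)=\chi\big(Y(x,u)\mathcal Y(y,z)\chi\big)$. This is a rational function of $u$ with poles at most at $0$ and $z$.

- At $u=z$ the pole is at most simple, by minimality of $k$.
- At $u=0$, the contragredient action and (A.1) give $Y_{W'}(x,u)\chi=-\chi(L_1x)\,u^{-1}\chi+O(1)$.
- At infinity, (A.1) gives $F(u)=2\chi(x_1h)\,z^{1-k}u^{-2}+O(u^{-3})$.

It follows that
$$F(u)=\chi(L_1x)\,z^{-k}\Big(\frac1{u-z}-\frac1u\Big).$$
Comparing coefficients of $u^{-2}$ and using skew-symmetry gives $\chi(L_1x)=2\chi(h_1x)$.

*Step 3: Positivity of the new grading.* Let $h_0=D+N$ be the Jordan decomposition, with $D$ semisimple. Both parts are derivations of $W$. Let $\rho$ and $\bar\omega$ be the components of $h$ and $\omega$ in $\ker D$. Set
$$\omega^\circ=\bar\omega+L_{-1}\rho,\qquad H=L_0-D .$$
Since $h_0$, $L_{-1}$ and $L_0$ commute with $D$, we have $\rho_0=h_0$, $L^\circ_{-1}=L_{-1}$ and $L_0^\circ=H-N$. The mode $L_1^\circ$ lowers both $L_0$ and $H$ by one. Since $\chi\circ D=0$, Step 2 gives $\chi\circ L_1^\circ=0$.

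Applying $\chi$ to the commutator of $L_1^\circ$ with $Y(a,z)$ yields
$$\langle L_1^\circ a,b\rangle+\langle a,L_1^\circ b\rangle+\langle(2H-2N-p-p')a,b\rangle=0.\tag{A.2}$$

Let $a\ne0$ satisfy $L_0a=pa$, $Ha=wa$, $L_1^\circ a=0$ and $\chi(a)=0$. Choose $p'$ minimal such that $f=\langle a,-\rangle$ is non-zero on $W_{p'}$. Since $\langle Na,b\rangle=-\langle a,Nb\rangle$, equation (A.2) becomes
$$(2w-p-p')f+2f\circ N=0\quad\text{on }W_{p'}.$$
As $N$ is nilpotent on $W_{p'}$, we get $2w=p+p'$ and $f\circ N=0$ there. By (A.1), $p+p'\ge2$. So $w\in\{1,\frac32,2,\dots\}$.

If instead $\chi(a)\ne0$, then $p=w=0$. The same argument applied to $a-\chi(a)\mathbf 1$ shows that $a\in\mathbb C\mathbf 1$.

The operator $L_1^\circ$ is locally nilpotent and $\chi\circ L_1^\circ=0$. It follows that $H$ has spectrum in $\{0,1,\frac32,\dots\}$, that $\ker H=\mathbb C\mathbf 1$, and that $L^\circ_1$ kills $\ker(H-1)$. The eigenspaces of $H$ are finite-dimensional because $W$ is strongly finitely generated [Li3].

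With this grading, skew-symmetry gives $\rho_k\rho=\kappa\delta_{k,1}\mathbf 1$, $\rho_0\omega^\circ=0$ and the Virasoro relations for $\omega^\circ$. In particular $N$ commutes with $L_1^\circ$.

For $a$ as above, $Na$ satisfies the same conditions with the same $p$ and $w$. If it were non-zero, it would pair non-trivially with $W_{2w-p}$. This contradicts $f\circ N=0$. Since $\ker L_1^\circ$ generates $W$ under $L_{-1}$, we conclude that $N=0$.

Finally, let $x$ be a component of $\omega$ of non-zero charge. Its modes $x_0$ and $x_1$ vanish on $W$. On any module they therefore commute with all modes of $W$, including $\rho_0$. Since they have non-zero charge, they vanish. This proves the statement about modules in part 2. ∎
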